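\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rm}{Remark}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}

\begin{document}

\title[Cappell-Shaneson spheres and a lens space]{Cappell-Shaneson spheres and circle bundles over a lens space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the Cappell-Shaneson homotopy spheres $\Sigma_m$ are diffeomorphic to $S^4$. Each is obtained by surgering a loop in a circle bundle over $L(5,1)$, and this bundle is $S^1\times S^3$. The proof treats all $m$ and both framings at once, and uses no handle diagrams.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

Fifty years ago Cappell and Shaneson \cite{cs} built homotopy $4$-spheres out of torus bundles, and for a long time these were the leading candidates for an exotic $S^4$. For a diffeomorphism $f$ of $T^3=\R^3/\Z^3$ fixing $0$, let
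\[
X_f=T^3\times[0,1]\,/\,(p,1)\sim(f(p),0),
\]
and let $C\subset X_f$ be the circle traced out by $0$. The best known examples come from the matrices
\[
A_m=\begin{pmatrix}0&1&0\\0&1&1\\1&0&m+1\end{pmatrix},\qquad m\in\Z .
\]
Surgery on $C\subset X_{A_m}$ replaces $S^1\times B^3$ by $B^2\times S^2$, and can be done with two framings. Both results have fundamental group $\Z^3/(A_m-I)\Z^3$, which is trivial because $\det(A_m-I)=1$. The result for the twisted framing is the homotopy sphere $\Sigma_m$.

The untwisted framing was settled for $m=0$ by Akbulut and Kirby \cite{ak1}, and for all $m$ by Aitchison and Rubinstein \cite{ar}. The twisted one took much longer. Akbulut and Kirby \cite{ak2} found a handlebody for $\Sigma_0$ without $3$-handles. Gompf showed that it is standard \cite{g1} and drew similar handlebodies for the other $\Sigma_m$ \cite{g2}. Akbulut \cite{a} finished the problem by identifying $\Sigma_m$ with $\Sigma_{m-1}$. Later Meier and Zupan \cite{mz} recovered the result from a theorem on generalized Property R.

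The simplest earlier proof, and the closest to ours, is Gompf's in \cite{g3}. He views a Dehn twist in the monodromy as a surgery on a torus, and uses fishtail neighborhoods to show that certain twists do not change the manifold. This reduces $A_m$ to $A_0$. A further sequence of twists exchanges the two framings for $A_0$, and the Kirby calculus of \cite{ak1} then completes the argument.

We take the torus surgery viewpoint from \cite{g3} (see also \cite{n}), but we do not reduce to a known case. Instead we trade the torus surgery for a surgery on a second torus, which meets the first in one point. The second surgery produces $S^1\times S^3$. No fishtail neighborhoods are needed, and we never have to decide which framing is which.

\begin{Thm}\label{main}
For every $m\in\Z$, surgery on $C\subset X_{A_m}$ with either framing gives $S^4$. In particular, every $\Sigma_m$ is diffeomorphic to $S^4$.
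\end{Thm}

\section{The proof}

Everything is smooth, corners are rounded, and $\approx$ denotes a diffeomorphism, not necessarily preserving orientation.

We begin with the trade. Let $T$ be a torus in an oriented $4$-manifold $X$, with a chosen product neighborhood $S^1\times S^1\times B^2$. Split the second circle into two arcs $J$ and $J'$, and let $\gamma=S^1\times\{q\}\times\{0\}$, where $q$ is the midpoint of $J$. These data define two surgeries, each glued by the identity on the boundary:
\[
\begin{array}{ll}
X(T): & \text{replace } S^1\times S^1\times B^2 \text{ by } B^2\times S^1\times\partial B^2,\\[2pt]
X(\gamma): & \text{replace } S^1\times (J\times B^2) \text{ by } B^2\times\partial(J\times B^2).
\end{array}
\]
The first is a circle times an integral Dehn surgery. The second is the usual surgery on the loop $\gamma$, with the product framing.

\begin{Lem}\label{trade}
Let $T_1,T_2\subset X$ be two such tori, meeting transversely in exactly one point, which lies on neither of the loops $\gamma_1,\gamma_2$. Then
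\[
X(T_1)(\gamma_2)\approx X(T_2)(\gamma_1).
\]
\end{Lem}

Here the neighborhoods are taken thin and the arcs $J$ short, so that the surgery region of each loop misses the neighborhood of the other torus.

\begin{proof}
First consider a single torus. In $X(\gamma)$ it becomes the sphere
\[
S=(S^1\times J')\cup(B^2\times\partial J)=\partial(B^2\times J'),
\]
and its neighborhood becomes $(S\times B^2)\cup(B^2\times J\times\partial B^2)$. Surgery on $S$ replaces $S\times B^2$ by $B^2\times J'\times\partial B^2$, so it turns this union into $B^2\times S^1\times\partial B^2$. Thus $X(T)$ is obtained from $X(\gamma)$ by surgery on $S$. (This is the familiar splitting of a round handle into two ordinary handles; compare \cite{bs}.) The framing of $S$ is unique, since $\pi_2(SO(2))=0$.

Now surger both loops, and let $Z=X(\gamma_1)(\gamma_2)$. The tori become spheres $S_1,S_2\subset Z$, and the two manifolds in the lemma are obtained from $Z$ by surgery on $S_1$ and on $S_2$, respectively. These spheres have trivial normal bundles and meet transversely in one point. So a regular neighborhood of their union is a punctured $S^2\times S^2$. That is, $Z=Z'\,\#\,(S^2\times S^2)$, with $S_1$ and $S_2$ the two factors. Surgery on either factor turns $S^2\times S^2$ into $S^4$, so both manifolds are $Z'$.
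\end{proof}

Next we need a fact about one $3$-manifold. Let $N$ be the mapping torus of the diffeomorphism of $T^2$ given by
\[
P=\begin{pmatrix}1&-5\\1&-4\end{pmatrix},
\]
and let $c\subset N$ be the circle traced out by $0$. The complement of $c$ is the figure-eight sister, whose lens space fillings are well known (see \cite{bdh}). We check the two that we use.

\begin{Lem}\label{lens}
There are two framings of $c$, differing by one twist, for each of which surgery on $c$ gives the lens space $L(5,1)$, up to orientation.
\end{Lem}

\begin{proof}
Let $F$ be $T^2$ with an open disk about $0$ removed. Let $a,b$ be the Dehn twists, of the same handedness, about two curves in $F$ meeting once, which act on homology by
$\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&-1\\0&1\end{smallmatrix}\right)$.
Let $\tau$ be the twist about $\partial F$ of that handedness. We use three standard facts \cite{fm}: a mapping class of $(T^2,0)$ is determined by its action on homology, $aba=bab$, and $(ab)^6=\tau$.

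The map $\phi=ab^5$ acts on homology by $P$, so the exterior of $c$ is the mapping torus of $\phi$. The circle traced out by a point of $\partial F$ is a framing of $c$, and surgery with this framing gives the open book $(F,\phi)$. Surgery with one of the two adjacent framings gives the open book $(F,\tau^{-1}\phi)$.

The open book $(F,ab^5)$ is a stabilization of the open book with page an annulus and monodromy $b^5$. The latter is $L(5,1)$ up to orientation, and stabilization does not change the $3$-manifold \cite{e}. Conjugating or inverting the monodromy does not change it either, up to orientation. So it is enough to show that $\tau^{-1}\phi$ is conjugate to $\phi^{-1}$.

By the braid relation, conjugation by $aba$ exchanges $a$ and $b$, and the element
\[
h=(aba)^2=(ab)^3=(ab^2)^2
\]
commutes with both. Also $h^2=\tau$. Writing $\sim$ for conjugacy, we get
\[
\phi=(ab^2)\,b^3=h\,b^{-2}a^{-1}b^3\sim h\,a^{-1}b ,
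\]
and therefore
\[
\tau^{-1}\phi\sim h^{-1}a^{-1}b\sim h^{-1}b^{-1}a=(h\,a^{-1}b)^{-1}\sim\phi^{-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In the basis $e_1,\ e_3-(m+5)e_1,\ e_2$ of $\Z^3$, the matrix $A_m$ becomes
\[
\begin{pmatrix}m+5&-4(m+5)&1\\1&-4&0\\0&1&1\end{pmatrix}
=
\underbrace{\begin{pmatrix}1&m+4&1\\0&1&0\\0&0&1\end{pmatrix}}_{U}\,
\underbrace{\begin{pmatrix}1&-5&0\\1&-4&0\\0&1&1\end{pmatrix}}_{Q}.
\]
Let $(u,v,w)$ be the corresponding coordinates on $T^3$, and put $s=(m+4)v+w$. Then $(u,v,s)$ are also coordinates on $T^3$, and $U$ is the shear $u\mapsto u+s$. The map $Q$ fixes the circle $\{u=v=0\}$ pointwise. We apply Lemma \ref{trade} to $X=X_Q$, with
\[
\begin{array}{ll}
T_1=\{s=\tfrac12\}\times\{0\}, \qquad& \gamma_1=\{s=v=\tfrac12\}\times\{0\},\\[3pt]
T_2=\{u=v=0\}\times[0,1]/\!\sim, \qquad& \gamma_2=C .
\end{array}
\]
The tori meet transversely in the single point $(u,v,w)=(0,0,\frac12)$ of the fiber $T^3\times\{0\}$, and this point is on neither loop. We now choose their product neighborhoods and identify the two surgeries.

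\smallskip
\emph{Surgery on $T_1$ gives $X_{A_m}$.} Let $\rho:[0,1]\to[0,1]$ be a smooth step function which rises from $0$ to $1$ in a small interval about $\frac12$. Let $\delta$ be the diffeomorphism $(u,v,s)\mapsto(u+\rho(s),v,s)$ of $T^3$. Interpolating linearly between $\rho(s)$ and $s$ gives an isotopy from $\delta$ to $U$ which fixes $0$. Hence $(X_{A_m},C)\approx(X_{\delta Q},C)$.

We get $X_{\delta Q}$ by cutting $X$ along $T^3\times\{0\}$ and regluing by $\delta$. This alters only a neighborhood of $T_1$, which is the product of the $v$-circle with a solid torus whose core is the $u$-circle. The alteration is the $v$-circle times the following operation: cut the solid torus along an annulus containing the core, and reglue by a Dehn twist. By Lickorish's observation \cite{l}, this operation is Dehn surgery on the core, with a framing one twist away from that of the annulus. Use this framing, times the $v$-circle, as the product neighborhood of $T_1$. Then
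\begin{equation}\label{first}
(X(T_1),C)\approx(X_{A_m},C).
\end{equation}

\smallskip
\emph{Surgery on $T_2$ gives a circle bundle over $L(5,1)$.} Translations in $w$ commute with $Q$, and the upper left block of $Q$ is $P$. So forgetting $w$ makes $X$ a principal circle bundle over $N$. The torus $T_2$ is the preimage of $c$, and $C$ is a section over $c$.

Choose one of the two framings of Lemma \ref{lens}, and let $S^1\times B^2\subset N$ be the corresponding neighborhood of $c$. Extend the section $C$ over it. This trivializes the bundle, and gives a product neighborhood $S^1\times S^1\times B^2$ of $T_2$ in which the circle acts on the middle factor and $C=S^1\times\{0\}\times\{0\}$. The action extends freely over the new piece $B^2\times S^1\times\partial B^2$ of
\[
W=X(T_2).
\]
The quotient of $W$ is $N$ surgered along $c$. So $W$ is a principal circle bundle over $L(5,1)$.

The resulting framing of $C$ consists of the $w$-direction together with a lift of the framing of $c$. A generator of $\pi_1(SO(2))$ maps to the nontrivial element of $\pi_1(SO(3))$, so our two framings of $c$ give the two different framings of $C$. Thus, if $\Sigma$ is either of the two manifolds in the theorem, then for one of the two choices, \eqref{first} and Lemma \ref{trade} give
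\begin{equation}\label{second}
\Sigma\approx X(T_1)(C)\approx X(T_2)(\gamma_1)=W(\gamma_1).
\end{equation}

\smallskip
\emph{The bundle $W$ is $S^1\times S^3$.} Since $\Sigma$ is simply connected, \eqref{second} shows that $\gamma_1$ normally generates $\pi_1(W)$. Principal circle bundles over $L(5,1)=S^3/\Z_5$ are classified by $H^2(L(5,1);\Z)\cong\operatorname{Hom}(\Z_5,S^1)$. Hence
\[
W\approx(S^3\times S^1)/\Z_5,
\]
where $\Z_5$ acts on $S^3$ by the covering rotations and on $S^1$ through a character. If the character were trivial, then $\pi_1(W)$ would be $\Z_5\times\Z$, which is not normally generated by one element. So the character is injective. Projection to $S^1/\Z_5$ then makes $W$ an $S^3$-bundle over a circle with monodromy in $SO(4)$. Therefore $W\approx S^1\times S^3$.

\smallskip
Finally, $\gamma_1$ generates $\pi_1(S^1\times S^3)$. Homotopic embedded loops in a $4$-manifold are isotopic, so we may take $\gamma_1=S^1\times\{\mathrm{pt}\}$, with exterior $S^1\times B^3$. A change of framing is a loop of rotations of $S^2$, and so it extends over this exterior. Whichever framing $\gamma_1$ carries, we obtain
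\[
\Sigma\approx (S^1\times B^3)\cup(B^2\times S^2)=\partial(B^2\times B^3)=S^4 .\qedhere
\]
\end{proof}

\begin{Rm}
The integer $m$ enters only through the position of $T_1$. After the trade, all that is left of this torus is the loop $\gamma_1$, whose homotopy class does not depend on $m$. This is what takes the place of the moves which change $m$ in \cite{a} and \cite{g3}.

The number $5$ was a choice. The basis $e_1,\ e_3-(m+k)e_1,\ e_2$ leads in the same way to the monodromy $ab^k$, for any $k$. Taking $k=1$ gives the open book $S^3$ and settles one framing without the computation in Lemma \ref{lens}. We took $k=5$ because two adjacent surgeries are then lens spaces, which settles both framings together. For other Cappell-Shaneson matrices one would need a factorization $UQ$ whose $3$-manifold $N$ has suitable lens space surgeries, and we do not claim that one always exists.
\end{Rm}

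\end{document}
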